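# A join of two ascendant metabelian subgroups need not be locally soluble

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1969 B. I. Plotkin asked whether a group generated by ascendant soluble subgroups must be locally soluble (Kourovka Notebook, Problem 3.44). We show that the answer is no. There is a two-generator, residually torsion-free nilpotent group that is generated by two ascendant metabelian subgroups and satisfies no law. The derived lengths and the lengths of the ascending series are the least possible. We determine the varieties for which Plotkin's question has a positive answer, and we give a counterexample for Lie algebras of characteristic zero.

## 1. Introduction

A subgroup $H$ of a group $G$ is *ascendant in $\alpha$ steps*, where $\alpha$ is an ordinal, if there is a chain $(H_\beta)_{\beta\le\alpha}$ with $H_0=H$, $H_\alpha=G$, $H_\beta\trianglelefteq H_{\beta+1}$, and unions at limit ordinals. In that case $H\cap X$ is ascendant in $X$ in $\alpha$ steps for every $X\le G$.

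The following question appeared in the 1969 issue of the Kourovka Notebook. It is listed as unsolved in the current edition [6].

> **Problem 3.44** (B. I. Plotkin). Suppose that a group is generated by its ascendant soluble subgroups. Is it necessarily locally soluble?

### Previous results

The answer is positive if either solubility or ascendancy is strengthened.

* Every group has a largest normal locally polycyclic subgroup, and it contains all ascendant locally polycyclic subgroups. This is Baer's extension of the Hirsch–Plotkin theorem; see [2] and [9, §2.3].
* The join of finitely many soluble *subnormal* subgroups is soluble (Stonehewer [11]; see also Roseblade [10]).
* Permutable subgroups are ascendant, and in finitely generated groups they are subnormal (Stonehewer [12]). Hence a group generated by soluble permutable subgroups is locally soluble, although it need not be soluble [13].

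In the other direction, Baumslag, Kovács and Neumann [3] and P. Hall (see [9]) showed that a product of two normal *locally soluble* subgroups need not be locally soluble. Recently van Doorn, Judin, Monticone and Morrison [4, §2] gave a group with exactly two maximal locally soluble normal subgroups, solving Problem 3.46. The normal subgroups in these examples are not soluble, so they do not answer Problem 3.44.

### New results

Write $\mathrm{UT}_m(R)$ for the group of $m\times m$ unitriangular matrices over $R$. Write $\gamma_i$ and $Z_i$ for the terms of the lower and upper central series.

**Theorem A.** *Let $R=\mathbb Z$ or $R=\mathbb F_p$, with $p$ any prime. There is a two-generator group $G$ with subgroups $H$ and $K$ such that:*

1. *$G=\langle H,K\rangle$, and $H$ and $K$ are abelian-by-cyclic. If $R=\mathbb F_p$, they are (elementary abelian $p$)-by-cyclic.*
2. *$H$ and $K$ are ascendant in $G$ in $\omega+1$ steps, and their normal closures are locally soluble.*
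3. *$\mathrm{UT}_m(R)$ is a section of $G$ for every $m$. Hence $G$ satisfies no nontrivial law, and in particular $G$ is not soluble.*
4. *$G$ is residually torsion-free nilpotent if $R=\mathbb Z$, and residually a finite $p$-group if $R=\mathbb F_p$. In both cases $G''\le Z_\omega(G)$.*

Since $G$ is finitely generated, it is not locally soluble. **So Problem 3.44 has a negative answer.** The proof of Theorem A is self-contained.

The example is extremal. Proposition 4.1 shows that $\omega+1$ cannot be replaced by $\omega$, and that neither $H$ nor $K$ can be abelian, or even locally polycyclic.

Theorem A also gives a complete answer for varieties. Let $\mathfrak A_p\mathfrak A$ be the variety of (elementary abelian $p$)-by-abelian groups.

**Theorem B.** *Let $\mathfrak V$ be a variety of groups. The following are equivalent.*

1. *Every group generated by ascendant soluble subgroups belonging to $\mathfrak V$ is locally soluble.*
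2. *There is no prime $p$ with $\mathfrak A_p\mathfrak A\subseteq\mathfrak V$.*

For Lie algebras, Amayo [1] proved that the join of finitely many soluble subideals is soluble. This too fails for ascendant subalgebras, even locally.

**Theorem C.** *Over every field of characteristic zero there is a finitely generated, residually nilpotent, non-soluble Lie algebra that is generated by two metabelian subalgebras, each ascendant in $\omega+1$ steps.*

### The method

We start from the key idea of [4, §2]. There $\mathbb Z^2$ acts by translation on McLain-type groups [7] of unipotent matrices indexed by $\mathbb Z^2$. Horizontal or vertical translations keep a finite set of matrix entries inside a strip, and this forces solubility. A diagonal translation instead produces arbitrarily large unitriangular groups.

Two further steps produce ascendant soluble subgroups.

First, we replace finitely supported functions on $\mathbb Z^2$ by polynomial functions that interpolate them on a large box. Translations then become unipotent. We obtain *nilpotent* groups $P_n$ in which strips of width $n$ generate abelian subgroups, while the diagonal still produces $\mathrm{UT}_{n+1}(R)$.

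Second, we form the diagonal product of the $P_n$, a device going back to B. H. Neumann [8]. In the $j$-th row of $\mathbb Z^2$ we keep only commutators so deep that they vanish in every $P_n$ with $n\le 2|j|$. These commute across all rows. Together with the horizontal translation they generate an ascendant subgroup.

**Notation.** We put $[x,y]=x^{-1}y^{-1}xy$. If $D$ is an abelian subgroup normalized by $a$, then $[D,{}_s\,a]$ denotes the image of $D$ under the $s$-th power of the endomorphism $x\mapsto[x,a]$. It is an $\langle a\rangle$-invariant subgroup, and $[D,{}_0\,a]=D$. We use the standard formula

$$
\gamma_{s+1}(D\langle a\rangle)=[D,{}_s\,a]\qquad(s\ge1). \tag{1}
$$

## 2. Nilpotent groups with abelian strips

Throughout Sections 2 and 3, $R$ is $\mathbb Z$ or $\mathbb F_p$.

**Proposition 2.1.** *For every $n\ge2$ there is a group $P_n=\langle a_n,b_n,c_n\rangle$ with $[a_n,b_n]=1$ that has the following properties. For $v=(i,j)\in\mathbb Z^2$ put*

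$$
c_{n,v}=a_n^ib_n^j\,c_n\,b_n^{-j}a_n^{-i},\qquad d_{n,v}=c_{n,v}\,c_{n,v+(1,0)}^{-1}.
$$

**(a)** *If $R=\mathbb Z$, then $P_n$ is torsion-free nilpotent. If $R=\mathbb F_p$, then $P_n$ is a finite $p$-group and $c_n^p=1$.*

**(b)** *The elements $c_{n,(i,j)}$ and $c_{n,(i',j')}$ commute whenever $|i-i'|<n$ or $|j-j'|<n$.*

**(c)** *$\mathrm{UT}_{n+1}(R)$ is a section of $\langle d_{n,v}:v\in\mathbb Z^2\rangle$.*

*Proof.* Let $I=\{-n^2,\dots,n^2\}$. Let $U$ be the $R$-module of functions $f\colon\mathbb Z\to R$ satisfying

$$
\Delta^{2n^2+1}f=0,\qquad\text{where }(\Delta f)(x)=f(x+1)-f(x).
$$

This is a linear recurrence of order $|I|$ whose first and last coefficients are $\pm1$. Hence restriction to $I$ is an isomorphism $U\to R^I$. Let $q\in U$ be the function with

$$
q(n)=1,\qquad q(x)=0\quad\text{for }x\in I\setminus\{n\}.
$$

Let $V$ be the $R$-span of the functions $(x,y)\mapsto f(x)g(y)$ on $\mathbb Z^2$, where $f,g\in U$. It is a free $R$-module of finite rank. It is invariant under the translations $(\tau_vf)(z)=f(z-v)$, and $\tau_{(1,0)}$ and $\tau_{(0,1)}$ act unipotently on it.

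Put $\varphi(x,y)=q(x)q(y)$ and $\varphi_v=\tau_v\varphi$. Define $e_v\in\operatorname{End}_R(V)$ by

$$
e_vf=f(v)\,\varphi_v .
$$

Directly from the definitions,

$$
\tau_ue_v\tau_u^{-1}=e_{u+v},\qquad e_ue_vf=f(v)\,\varphi(u-v)\,\varphi_u . \tag{2}
$$

We have $q(x)=0$ for $|x|<n$. So, writing $u=(u_1,u_2)$ and $v=(v_1,v_2)$,

$$
e_ue_v=0\quad\text{if }|u_1-v_1|<n\text{ or }|u_2-v_2|<n. \tag{3}
$$

In particular $e_v^2=0$.

Extend these operators $t$-linearly to $W=V\otimes_R R[t]/(t^{n+1})$. Define $P_n\le\operatorname{GL}_R(W)$ to be the group generated by

$$
a_n=\tau_{(1,0)},\qquad b_n=\tau_{(0,1)},\qquad c_n=1+te_{(0,0)}.
$$

By (2), $c_{n,v}=1+te_v$. So (3) gives (b).

To prove (a), extend scalars to the fraction field of $R$. On each factor of the filtration $W\supseteq tW\supseteq t^2W\supseteq\cdots$, the element $c_n$ acts trivially, and $a_n,b_n$ act as commuting unipotent operators. Thus $P_n$ is unitriangular in a suitable basis over $\mathbb Q$ or $\mathbb F_p$. Also $c_n^r=1+rte_{(0,0)}$ for every integer $r$. This proves (a).

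To prove (c), put $w=(n,n)$ and

$$
z_k=t^k\varphi_{(k-1)w}\qquad(0\le k\le n).
$$

These vectors are linearly independent over $R$. Let $0\le k\le n$ and $0\le l\le n-1$. Then $(l-k+1)n\in I$, so $q((l-k+1)n)=\delta_{kl}$. Also $q(n+1)=0$, since $n+1\le n^2$. Therefore

$$
\varphi_{(k-1)w}(lw)=\delta_{kl},\qquad
\varphi_{(k-1)w}\bigl(lw+(1,0)\bigr)=\delta_{kl}\,q(n+1)=0 .
$$

The first equation gives $c_{n,lw}z_k=z_k+\delta_{kl}z_{l+1}$. The second shows that $c_{n,lw+(1,0)}$ fixes every $z_k$. Hence

$$
d_{n,lw}\,z_k=z_k+\delta_{kl}\,z_{l+1}.
$$

So the elements $d_{n,lw}$, $0\le l\le n-1$, preserve $\bigoplus_kRz_k$ and act on it as the elementary matrices $1+E_{l+1,l}$. Since $R$ is additively generated by $1$, these matrices generate the full lower unitriangular group. This proves (c). ∎

## 3. Proof of Theorem A

In the Cartesian product $\prod_{n\ge2}P_n$ put

$$
a=(a_n),\qquad b=(b_n),\qquad c=(c_n),\qquad \Gamma=\langle a,b,c\rangle .
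$$

Write $c_v=(c_{n,v})_n$ and $d_v=(d_{n,v})_n$. Since $a$ and $b$ commute, $B=\langle c_v:v\in\mathbb Z^2\rangle$ is normal in $\Gamma$ and $\Gamma/B$ is abelian. In particular $B\langle a\rangle$ and $B\langle b\rangle$ are normal in $\Gamma$.

### 3.1. A metabelian subgroup

For $j\in\mathbb Z$ define the row subgroup

$$
B_j=\langle c_{(i,j)}:i\in\mathbb Z\rangle .
$$

It is normalized by $a$. By Proposition 2.1(b), it is abelian, and

$$
\text{the images of }B_j\text{ and }B_k\text{ in }P_n\text{ commute if }|j-k|<n. \tag{4}
$$

Put $s_0=0$. For $m\ge1$ let $s_m$ be the largest of the nilpotency classes of $P_2,\dots,P_{2m}$. The sequence $(s_m)$ is nondecreasing. Define

$$
A_j=[B_j,{}_{s_{|j|}}\,a]\le B_j,\qquad A=\langle A_j:j\in\mathbb Z\rangle,\qquad H^*=A\langle a\rangle .
$$

Each $A_j$ is normalized by $a$, so $H^*$ is a subgroup. It contains $a$, and it contains $c$ because $A_0=B_0$. Since $A_j\le\gamma_{s_{|j|}+1}(\Gamma)$,

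$$
\text{the image of }A_j\text{ in }P_n\text{ is trivial if }n\le2|j|. \tag{5}
$$

**Lemma 3.1.** *The group $A$ is abelian. If $R=\mathbb F_p$, it is an elementary abelian $p$-group.*

*Proof.* Fix $j,k\in\mathbb Z$ and $n\ge2$, and put $\mu=\max(|j|,|k|)$. If $n\le2\mu$, then one of $A_j,A_k$ has trivial image in $P_n$, by (5). If $n>2\mu$, then $|j-k|<n$, and their images commute by (4). Thus $[A_j,A_k]$ is trivial in every coordinate.

If $R=\mathbb F_p$, each $B_j$ has exponent $p$ by Proposition 2.1(a). The last assertion follows. ∎

### 3.2. Ascendancy

For $m\ge0$ put

$$
H_m=\langle H^*,\,B_j:|j|\le m\rangle .
$$

Then $H^*=H_0\le H_1\le\cdots$, and the union of this chain is $B\langle a\rangle$.

**Lemma 3.2.** *For every $m\ge1$ we have $\gamma_{s_m+1}(H_m)\le A$.*

*Proof.* Write $s=s_m$. Put

$$
D_j=\begin{cases}B_j,&|j|\le m,\\ A_j,&|j|>m,\end{cases}
\qquad D=\langle D_j:j\in\mathbb Z\rangle .
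$$

Then $a$ normalizes $D$, and $H_m=D\langle a\rangle$. Let

$$
C=\bigl\langle\,[D_j,{}_s\,a]:j\in\mathbb Z\,\bigr\rangle\le\gamma_{s+1}(H_m).
$$

We have $[D_j,{}_s\,a]\le A_j$ for every $j$. For $|j|>m$ this is clear, and for $|j|\le m$ it holds because $s\ge s_{|j|}$. So $C\le A$, and it suffices to prove $C=\gamma_{s+1}(H_m)$.

Let $\pi$ be the projection of $\Gamma$ to $\prod_{n>2m}P_n$. We claim that $\pi(D)$ is abelian. Fix $n>2m$. If $D_j$ has nontrivial image in $P_n$, then $|j|<n/2$: this is automatic for $|j|\le m$, and follows from (5) for $|j|>m$. Any two such indices differ by less than $n$, so the claim follows from (4).

Formula (1), applied to $\pi(D)$, now gives

$$
\pi\bigl(\gamma_{s+1}(H_m)\bigr)=[\pi(D),{}_s\,\pi(a)]=\pi(C).
$$

By the choice of $s$, the group $\gamma_{s+1}(H_m)$ is trivial in every coordinate $n\le2m$. So $\pi$ is injective on it. Hence $\gamma_{s+1}(H_m)=C$. ∎

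**Corollary 3.3.** *The subgroup $H^*$ is ascendant in $\Gamma$ in $\omega+1$ steps, and $B\langle a\rangle$ is locally soluble.*

*Proof.* By Lemma 3.2, $H_{m-1}$ contains a term of the lower central series of $H_m$. Every subgroup of a nilpotent group is subnormal, so $H_{m-1}$ is subnormal in $H_m$. Concatenating the resulting finite series shows that $H^*$ is ascendant in $B\langle a\rangle$ in $\omega$ steps. The last step is $B\langle a\rangle\trianglelefteq\Gamma$.

By Lemmas 3.1 and 3.2, each $H_m$ is abelian-by-nilpotent. So their union $B\langle a\rangle$ is locally soluble. ∎

Sections 3.1 and 3.2 used only the relation $[a,b]=1$ and parts (a) and (b) of Proposition 2.1. These are symmetric in $a$ and $b$. Using columns instead of rows, we therefore obtain an abelian-by-cyclic subgroup $K^*$ that contains $b$ and $c$. It is ascendant in $\Gamma$ in $\omega+1$ steps and lies in the locally soluble normal subgroup $B\langle b\rangle$. If $R=\mathbb F_p$, it is (elementary abelian $p$)-by-cyclic.

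### 3.3. The two-generator group

Put

$$
g=cb,\qquad G=\langle a,g\rangle,\qquad H=G\cap H^*,\qquad K=G\cap K^* .
$$

**Assertions (1) and (2).** We have $a\in H$ and $g\in K$, so $G=\langle H,K\rangle$. The remaining statements follow from the properties of $H^*$ and $K^*$ by intersecting with $G$.

**Assertion (3).** Since $a$ and $b$ commute,

$$
gag^{-1}a^{-1}=c\,ac^{-1}a^{-1}=d_{(0,0)}\in G .
$$

Every coordinate has $n\ge2$. So, by Proposition 2.1(b), $c$ commutes with $c_{(0,j)}$ and $c_{(1,j)}$ for all $j$. Hence

$$
g\,d_{(0,j)}\,g^{-1}=c\,d_{(0,j+1)}\,c^{-1}=d_{(0,j+1)}\qquad(j\in\mathbb Z).
$$

Thus $G$ contains every $d_{(0,j)}$. Conjugating by powers of $a$ shows that $G$ contains every $d_v$. Projecting to $P_n$ and applying Proposition 2.1(c), we see that $\mathrm{UT}_{n+1}(R)$ is a section of $G$ for every $n\ge2$.

Every finite $p$-group embeds in some $\mathrm{UT}_m(\mathbb F_p)$, which is a quotient of $\mathrm{UT}_m(\mathbb Z)$. So, for some prime $p$, every law of $G$ holds in all finite $p$-groups. Free groups are residually finite $p$-groups, so every such law is trivial.

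**Assertion (4).** The residual properties follow from $G\le\prod_nP_n$ and Proposition 2.1(a).

By Proposition 2.1(b), each commutator $[c_u,c_v]$ has only finitely many nontrivial coordinates. The elements with this property form a normal subgroup of $\Gamma$. That subgroup therefore contains $B'$, and hence contains $G''$. Finally, an element of $G$ that is trivial in all coordinates $n>2m$ lies in $Z_{s_m}(G)$. So $G''\le Z_\omega(G)$.

This proves Theorem A. ∎

## 4. Sharpness, and proof of Theorem B

The next proposition is a short deduction from the theorems of Stonehewer and Baer quoted in the introduction. Part (ii) uses the classical Hirsch–Plotkin argument.

**Proposition 4.1.** *A group $G$ is locally soluble in each of the following cases.*

**(i)** *$G$ is generated by soluble subgroups that are ascendant in $\omega$ steps.*

**(ii)** *$G$ is generated by one ascendant locally soluble subgroup $H$ together with any family of ascendant locally polycyclic subgroups.*

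*Proof.* (i) Every finite subset of $G$ lies in a subgroup $X$ generated by finitely many elements taken from some of the given subgroups $S_1,\dots,S_r$. Since $X$ is finitely generated, it lies in a term of the series of $S_i$ that is reached after finitely many steps. So $X\cap S_i$ is subnormal in $X$. These $r$ soluble subnormal subgroups generate $X$, and $X$ is soluble by [11].

(ii) Let $P$ be the largest normal locally polycyclic subgroup of $G$. By Baer's theorem, $G=PH$. Let $(H_\beta)$ be an ascending series from $H$ to $G$. We prove by induction that every $H_\beta$ is locally soluble. The initial and limit steps are immediate.

Suppose that $H_\beta$ is locally soluble. By Dedekind's law, $H_{\beta+1}=(P\cap H_{\beta+1})H_\beta$. So it suffices to show that $\langle Y,U\rangle$ is soluble whenever $Y\subseteq H_\beta$ is finite and $U\le P\cap H_{\beta+1}$ is finitely generated.

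For $y\in Y$, the subgroup $\langle[y,u]:u\in U\rangle$ lies in the polycyclic group $\langle U,y^{-1}Uy\rangle$, so it is finitely generated. Since $u^{-1}yu=y[y,u]$, the group

$$
N=\langle u^{-1}yu:y\in Y,\ u\in U\rangle
$$

is finitely generated. It lies in $H_\beta$, because $H_\beta\trianglelefteq H_{\beta+1}$. Hence $N$ is soluble. It is normalized by the polycyclic group $U$, so $\langle Y,U\rangle=NU$ is soluble. ∎

For Theorem B we use the following theorem of Groves [5]: *if a soluble variety contains none of the varieties $\mathfrak A_p\mathfrak A$, then its finitely generated groups are nilpotent-by-finite.*

*Proof of Theorem B.* If $\mathfrak A_p\mathfrak A\subseteq\mathfrak V$, then Theorem A with $R=\mathbb F_p$ shows that (1) fails.

Conversely, assume (2). Let $S$ be a finitely generated soluble group in $\mathfrak V$. Groves's theorem, applied to the variety generated by $S$, shows that $S$ is nilpotent-by-finite, and hence polycyclic. So every soluble group in $\mathfrak V$ is locally polycyclic. By Baer's theorem, a group generated by ascendant subgroups of this kind is locally polycyclic. This gives (1). ∎

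## 5. Proof of Theorem C

Let $F$ be a field of characteristic zero.

**The nilpotent factors.** For $n\ge1$ let $V=F[X,Y]/(X^{n+1},Y^{n+1})$. Identify each $f\in V$ with the operator of multiplication by $f$. Let $\lambda(f)$ be the coefficient of $X^nY^n$ in $f$, and define $e\in\operatorname{End}(V)$ by $e(f)=\lambda(f)\cdot1$. As operators,

$$
e\,f\,e=\lambda(f)\,e\qquad(f\in V). \tag{6}
$$

The bilinear form $\lambda(fg)$ is nondegenerate, so the operators $feg$, with $f,g\in V$, span $\operatorname{End}(V)$. The Lie algebra generated by $X,Y,e$ therefore acts absolutely irreducibly on $V$. Since $\dim V>1$, Lie's theorem shows that it is not soluble.

Hence there is a Lie monomial $w$, in the $n$-th derived algebra of the free Lie algebra of rank three, with $w(X,Y,e)\ne0$. Let $r$ be its degree in the third variable. Let $L_n$ be the Lie algebra generated by the operators

$$
a_n=X,\qquad b_n=Y,\qquad c_n=te
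$$

on $V\otimes F[t]/(t^{r+1})$. These operators are simultaneously strictly triangular, so $L_n$ is nilpotent. Its $n$-th derived algebra contains $t^rw(X,Y,e)\neq0$.

Let $L\le\prod_nL_n$ be generated by $a=(a_n)$, $b=(b_n)$ and $c=(c_n)$. Then $L$ is residually nilpotent. It is not soluble, because it maps onto every $L_n$.

**The strip relations.** For $i,j\ge0$ put $c_{ij}=(\operatorname{ad}a)^i(\operatorname{ad}b)^jc$. Its $n$-th coordinate is a linear combination of operators $t\,feg$, where $f$ and $g$ are monomials of $X$-degree at most $i$ and $Y$-degree at most $j$. By (6),

$$
c_{ij}\text{ and }c_{i'j'}\text{ commute in }L_n\text{ if }i+i'<n\text{ or }j+j'<n. \tag{7}
$$

**The metabelian subalgebra.** For $j\ge0$ let $B_j$ be the span of the $c_{ij}$ with $i\ge0$. Put $s_0=0$, and for $m\ge1$ let $s_m$ be the largest of the classes of $L_1,\dots,L_{2m}$. Define

$$
A_j=(\operatorname{ad}a)^{s_j}B_j,\qquad A=\sum_{j\ge0}A_j,\qquad H=A+Fa .
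$$

The space $A_j$ is invariant under $\operatorname{ad}a$ and vanishes in the coordinates $n\le2j$. If $A_j$ and $A_{j'}$ both have nonzero image in $L_n$, then $j+j'<n$. So $A$ is abelian by (7), and $H$ is a metabelian subalgebra containing $a$ and $c$.

**Ascendancy.** Let $H_m$ be the subalgebra generated by $H,B_0,\dots,B_m$, so that $H_0=H$. Fix $m\ge1$, write $s=s_m$, and put

$$
D=\sum_{j\le m}B_j+\sum_{j>m}A_j .
$$

Let $\pi$ be the projection to the coordinates $n>2m$. In such a coordinate only the summands with $j<n/2$ survive, so $\pi(D)$ is abelian by (7). Hence $\pi(H_m)=\pi(D)+F\pi(a)$, and

$$
\pi\bigl(\gamma_{s+1}(H_m)\bigr)=\pi\bigl((\operatorname{ad}a)^sD\bigr).
$$

The algebra $\gamma_{s+1}(H_m)$ contains $(\operatorname{ad}a)^sD$. It vanishes in the coordinates $n\le2m$, so $\pi$ is injective on it. Therefore

$$
\gamma_{s+1}(H_m)=(\operatorname{ad}a)^sD\subseteq A\subseteq H_{m-1},
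$$

and $H_{m-1}$ is a subideal of $H_m$.

The union of the $H_m$ is generated by $a$ and all the $c_{ij}$. It is invariant under $\operatorname{ad}b$, so it is an ideal of $L$. Thus $H$ is ascendant in $L$ in $\omega+1$ steps.

Interchanging $a$ and $b$ gives a metabelian subalgebra $K$ that contains $b$ and $c$ and is ascendant in $\omega+1$ steps. Then $L=\langle H,K\rangle$. ∎
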